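\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{A-\arabic{assump}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dz}{\boldsymbol{\delta}_z}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
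\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{Var}

\title[Optimal bounds for bilinear forms of the resolvent]{Optimal bounds for bilinear forms of the resolvent of non-centered random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma=n^{-1/2}BX\tilde B^*+A$, where $A$, $B$, $\tilde B$ are arbitrary deterministic matrices and the $N\times n$ matrix $X$ has independent centered entries with arbitrary variances. Let $Q(z)=(\Sigma\Sigma^*-zI)^{-1}$ and let $T(z)$ be its deterministic equivalent. We prove that, for unit vectors $u,v$, every $p\ge1$ and every $z\notin\R^+$,
$$
\E\,|u^*(Q(z)-T(z))v|^{2p}\le K_p\left(\frac{\kappa^2\,\|B\|^2\|\tilde B\|^2\,|z|}{n\,\dist(z,\R^+)^4}\right)^p ,
$$
where $\kappa$ is a moment parameter of the entries and $K_p$ depends on $p$ alone. For identically distributed entries, $\kappa$ is finite if the fourth moment ($p=1$) or the weak moment of order $2p+2$ ($p>1$) is finite. We show that this condition is necessary and that the dependence on $n$ and $z$ cannot be improved. This is the optimal form of a theorem of Hachem, Loubaton, Najim and Vallet. It follows from a dimension-free estimate for Hermitian matrices with independent entries, arbitrary mean and arbitrary variance profile.
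\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The model}
We study the $N\times n$ random matrix
\begin{equation}\label{eq:model}
\Sigma=\frac{BX\tilde B^*}{\sqrt n}+A .
\end{equation}
Here $A$ is deterministic, $B$ and $\tilde B$ are deterministic square matrices of sizes $N$ and $n$, and $X$ has independent centered complex entries. For $z\in\C\setminus\R^+$, where $\R^+=[0,\infty)$, put
$$
Q(z)=(\Sigma\Sigma^*-zI)^{-1},\qquad \dz=\dist(z,\R^+).
$$
The forms $u^*Q(z)v$, with $u$ and $v$ deterministic, describe the eigenvectors of $\Sigma\Sigma^*$ as well as its eigenvalues. They enter central limit theorems, subspace estimation and the analysis of linear receivers.

Hachem, Loubaton, Najim and Vallet \cite{HLNV} compared these forms with those of the deterministic matrix $T(z)$ of \cite{HLN}. They take $B=D^{1/2}$ and $\tilde B=\tilde D^{1/2}$, where $D$ and $\tilde D$ are diagonal, with bounded norms and with normalized traces bounded from below. They assume that $\|A\|$, $N/n$ and $n/N$ are bounded, and that the entries of $X$ are independent and identically distributed (i.i.d.) with a moment of order $8p$. Their main theorem states that, for unit vectors,
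\begin{equation}\label{eq:HLNV}
\E\,|u^*(Q(z)-T(z))v|^{2p}\le n^{-p}\,\Phi_p(|z|)\,\Psi_p(1/\dz),
\end{equation}
where $\Phi_p$ and $\Psi_p$ are unspecified polynomials which depend on all these bounds.

Later work has gone in three directions. The first concerns other models and weaker moment assumptions. Chouard \cite{Cho} and Louart \cite{Lou} give quantitative equivalents for matrices with independent columns. Zhuang, Zhang, Xu and Song \cite{ZZXS} prove almost sure convergence of bilinear forms for bounded $A$ and column-dependent covariances, assuming a moment of order larger than four. For centered sample covariance matrices and $z$ in a fixed compact set, Stark and D\"ornemann \cite{SD} obtain the rate $n^{-1/2}$ in probability under four moments, for test matrices of bounded Frobenius norm.

The second direction is that of anisotropic local laws, see Knowles and Yin \cite{KY} and He, Knowles and Rosenthal \cite{HKR}. Hu, Hu and Bai \cite{HHB} recently proved such a law for \eqref{eq:model} with $\tilde B=I$, near regular right edges. These laws reach much smaller values of $\dz$, under moments of all orders and regularity assumptions on the deterministic equivalent.

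The third direction is non-asymptotic. Bandeira, Boedihardjo and van Handel \cite{BBvH} and Brailovskaya and van Handel \cite{BvH} compare the expected resolvent of a sum of independent random matrices with that of a free model. The mean is arbitrary and no regularity is assumed.

In this article we determine the optimal form of \eqref{eq:HLNV}. We find the necessary and sufficient moment condition and the exact function of $z$. We also remove every assumption on $A$, $B$, $\tilde B$ and $N/n$, and we allow any variance profile.

\subsection*{Assumptions and deterministic equivalents}

\begin{assump}\label{ass:X}
The entries $X_{ij}$ are independent and centered, with finite variances $\sigma_{ij}^2=\E|X_{ij}|^2$.
\end{assump}

The second assumption involves real numbers $p\ge1$ and $\kappa>0$.

\begin{assump}\label{ass:mom}
For all $i,j$ and all $t>0$,
$$
\E|X_{ij}|^4\le\kappa^2\sigma_{ij}^2,\qquad \PP(|X_{ij}|>t)\le\kappa^{2p}\sigma_{ij}^2\,t^{-2p-2}.
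$$
\end{assump}

By the inequalities of H\"older and Markov, \ref{ass:mom} holds if $\E|X_{ij}|^{2p+2}\le\kappa^{2p}\sigma_{ij}^2$. By \emph{the i.i.d.\ case} we mean that the $X_{ij}$ are independent copies of a variable $\sx$ with $\E\sx=0$ and $\E|\sx|^2=1$. In that case \ref{ass:mom} holds for some $\kappa$ if and only if
\begin{equation}\label{eq:iff}
\E|\sx|^4<\infty\quad(p=1),\qquad\qquad \sup_{t>0}\,t^{2p+2}\,\PP(|\sx|>t)<\infty\quad(p>1).
\end{equation}

The deterministic equivalent is defined by the system
\begin{equation}\label{eq:T}
\begin{aligned}
T&=\big(-z(I+\Delta)+A(I+\tilde\Delta)^{-1}A^*\big)^{-1},\\
\tilde T&=\big(-z(I+\tilde\Delta)+A^*(I+\Delta)^{-1}A\big)^{-1},
\end{aligned}
\end{equation}
in which
$$
\Delta=B\diag\Big(\frac1n\sum_j\sigma_{ij}^2[\tilde B^*\tilde T\tilde B]_{jj}\Big)_{i}B^*,\qquad
\tilde\Delta=\tilde B\diag\Big(\frac1n\sum_i\sigma_{ij}^2[B^*TB]_{ii}\Big)_{j}\tilde B^*.
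$$
It has exactly one solution which is holomorphic on $\C\setminus\R^+$ and satisfies $\|T\|,\|\tilde T\|\le1/\dz$; see Section \ref{sec:lin}. In the setting of \cite{HLNV} we have $\Delta=(n^{-1}\tr\tilde D\tilde T)D$ and $\tilde\Delta=(n^{-1}\tr DT)\tilde D$, so $T$ is the matrix which appears in \eqref{eq:HLNV}.

\subsection*{Constants}
The letter $K$ denotes an absolute constant, and $K_p$ a constant which depends on $p$ alone. Their values may differ between occurrences. The symbol $\|\cdot\|$ is the Euclidean or the spectral norm.

\subsection*{Statement of the main results}

\begin{theo}\label{th:main}
Assume \ref{ass:X} and \ref{ass:mom}. For all $N,n$, all $A,B,\tilde B$, all deterministic unit vectors $u,v$ and all $z\in\C\setminus\R^+$,
\begin{equation}\label{eq:main}
\E\,|u^*(Q(z)-T(z))v|^{2p}\le K_p\left(\frac{\kappa^2\,\|B\|^2\|\tilde B\|^2\,|z|}{n\,\dz^4}\right)^p .
\end{equation}
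\end{theo}

The next result needs no moment beyond the second.

\begin{theo}\label{th:two}
In the i.i.d.\ case, and without \ref{ass:mom}, inequality \eqref{eq:main} holds for $p=1$ with $\kappa^2$ replaced by
$\mu=\E\big[|\sx|^2\min(|\sx|^2,N+n)\big]$.
\end{theo}

Theorem \ref{th:main} is optimal in the following sense.

\begin{theo}\label{th:sharp}
Consider the i.i.d.\ case.
\begin{itemize}
\item[(i)] There is $c>0$, depending only on the law of $\sx$, with the following property. For all $N,n$ and $z\in\C\setminus\R^+$ there are a matrix $A$ and diagonal matrices $B,\tilde B$ of norm at most one such that
$$
\E|Q_{11}(z)-T_{11}(z)|^2\ge c\,\min\Big(\frac{|z|}{n\dz^4},\frac1{\dz^2}\Big).
$$
\item[(ii)] Let $\sx$ be standard complex Gaussian, $N=n$, $B=\tilde B=I$ and $A=\diag(2,0,\dots,0)$. There is an absolute constant $K_0$ such that, for each $\theta\in[K_0/\sqrt n,1]$, some $z$ with $1\le|z|\le9$ and $\theta/2\le\dz\le6\theta$ satisfies
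$$
\E|Q_{11}(z)-T_{11}(z)|^2\ge\frac1{K_0\,n\,\dz^4}.
$$
\item[(iii)] Let $N=n$, $B=\tilde B=I$, $A=0$ and $p\ge1$. Then
\begin{equation}\label{eq:tail}
\E|Q_{11}(-1)-T_{11}(-1)|^{2p}\ge\tfrac12\big(\tfrac25\big)^{2p}\,n\,\PP(|\sx|>8\sqrt n).
\end{equation}
The left-hand side is $O(n^{-p})$ if and only if \eqref{eq:iff} holds.
\end{itemize}
\end{theo}

Since $\|Q-T\|\le2/\dz$, Theorem \ref{th:main} and (i) give the order of the worst-case error at every $z$. Part (ii) shows that the power of $\dz$ is attained within the class considered in \cite{HLNV}. The least possible degree of $\Psi_p$ in \eqref{eq:HLNV} is therefore $4p$.

\begin{rem}\emph{Heavy tails.} Suppose that $N/n$, $\|B\|$ and $\|\tilde B\|$ are bounded and fix $z$. Then $\mu=o(n)$, so a finite variance already gives $u^*(Q-T)v\to0$ in every $L^{2p}$, uniformly in $A$. If $\PP(|\sx|>t)$ is of order $t^{-\alpha}$ with $\alpha>2$, $\alpha\ne4$, the left-hand side of \eqref{eq:main} is $O(n^{-\min(p,\alpha/2-1)})$. This follows from $\|Q-T\|\le2/\dz$, together with Theorem \ref{th:two} if $\alpha<4$, and with Theorem \ref{th:main} for the exponent $\min(p,\alpha/2-1)$ if $\alpha>4$. By (i) and \eqref{eq:tail}, this rate is exact.
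\end{rem}

Theorem \ref{th:main} comes from a statement on Hermitian matrices. Let $W$ be a $d\times d$ Hermitian matrix with zero diagonal whose entries $W_{kl}$, $k<l$, are independent and centered. Put $s_{kl}=\E|W_{kl}|^2$ and $S(Y)=\diag(\sum_ls_{kl}Y_{ll})_k$. Let $Z$ be a deterministic matrix such that $J=\im Z=(Z-Z^*)/2\ii$ is positive definite. The matrix Dyson equation
\begin{equation}\label{eq:MDE}
-M^{-1}=Z+S(M),\qquad\im M>0,
\end{equation}
has a unique solution \cite{HRS}.

\begin{theo}\label{th:herm}
Let $p\ge1$ and $\eps,\eta>0$. Assume that $J\ge\eta I$ and that, for all $k,l$ and $t>0$,
\begin{equation}\label{eq:mom}
\E|W_{kl}|^4\le\eps^2s_{kl},\qquad\PP(|W_{kl}|>t)\le\eps^{2p}s_{kl}\,t^{-2p-2}.
\end{equation}
Then $G=(W-Z)^{-1}$ satisfies, for all deterministic $u,v\in\C^d$,
$$
\E\,|u^*(G-M)v|^{2p}\le K_p\Big(\frac\eps\eta\,\|J^{-1/2}u\|\,\|J^{-1/2}v\|\Big)^{2p}.
$$
\end{theo}

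\begin{rem}\emph{Comparison with \cite{BBvH,BvH}.} Take $J=\eta I$ and $|W_{kl}|\le\eps$, and let $\sigma^2=\max_k\sum_ls_{kl}$. These works, which cover far more general dependence structures, bound the distance between $\E G$ and its free counterpart by a constant times
\begin{equation}\label{eq:BvH}
\frac{\eps\sigma^2+\eps^3\log d}{\eta^4}+\frac{\eps^2\sigma^2}{\eta^5}.
\end{equation}
Theorem \ref{th:herm} gives $K\eps/\eta^2$. This involves neither $\sigma$ nor $d$, and it is smaller at all scales $\eta\ll\sigma$.
\end{rem}

\begin{rem}\emph{Comparison with local laws.} Inequality \eqref{eq:main} is optimal as a bound valid for all models. It is not optimal for each model at each $z$. In regular parts of the spectrum, the laws of \cite{KY,HKR,HHB} give more when $\dz$ is small, and we do not prove a law of that kind. Theorem \ref{th:sharp}(ii) shows that any gain requires an additional assumption.
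\end{rem}

\subsection*{Contents}
Section \ref{sec:appli} gives two applications. Section \ref{sec:prelim} states the key estimates, Lemmas \ref{lem:signs} and \ref{lem:key}, and splits the error in Theorem \ref{th:herm} into three terms. These are bounded in Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3}. Theorems \ref{th:main} and \ref{th:two} are deduced in Section \ref{sec:lin}, and Theorem \ref{th:sharp} is proved in Section \ref{sec:sharp}. The key estimates are proved in Appendix \ref{app}.

\section{Two applications}\label{sec:appli}

\subsection{Precoded MIMO channels}
Let $H=H_0+n^{-1/2}R^{1/2}X\tilde R^{1/2}$ be a Ricean channel, $F$ a deterministic $N\times N$ precoder, and $\Sigma=FH$. Up to its sign, the capacity under minimum mean square error detection is $\mathcal I=\sum_j\E\log Q_{jj}(-1)$. In \cite[Section 2.1]{HLNV} it is approximated by $\overline{\mathcal I}=\sum_j\log T_{jj}(-1)$, and the accuracy of this approximation is raised as a question. Under \ref{ass:X} and \ref{ass:mom} with $p=1$, every precoder satisfies
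\begin{equation}\label{eq:mimo}
\frac1N|\mathcal I-\overline{\mathcal I}|\le\frac{K\kappa\,\|FR^{1/2}\|\,\|\tilde R^{1/2}\|}{\sqrt n}\Big(1+\frac1N\E\tr\Sigma\Sigma^*\Big).
\end{equation}
The channel need not be Gaussian.

Indeed, put $m_j=1+\E[\Sigma\Sigma^*]_{jj}$. A positive definite matrix $Y$ satisfies $1/Y_{jj}\le[Y^{-1}]_{jj}$, so $\E[1/Q_{jj}]\le m_j$. At $z=-1$ we have $0<T,\tilde T\le I$ by \eqref{eq:Tfree} below, so \eqref{eq:T} also gives $1/T_{jj}\le m_j$. Since $|\log a-\log b|\le|a-b|/\sqrt{ab}$, the Cauchy--Schwarz inequality yields
$$
\E|\log Q_{jj}-\log T_{jj}|\le m_j\,(\E|Q_{jj}-T_{jj}|^2)^{1/2}.
$$
Now \eqref{eq:mimo} follows from Theorem \ref{th:main}.

\subsection{Inhomogeneous random graphs}
Let $H$ be the adjacency matrix of a graph on $d$ vertices whose edges are present independently, with arbitrary probabilities. The entries of $W=H-\E H$ are bounded by one, so \eqref{eq:mom} holds with $\eps=1$. With $Z=wI-\E H$ and $\eta=\im w>0$, we obtain for unit vectors
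$$
\E\,|u^*((H-wI)^{-1}-M)v|^{2p}\le K_p\,\eta^{-4p}.
$$
The error is thus small compared with the trivial bound $2/\eta$ as soon as $\eta\gg1$, whatever the size of the graph and its degrees. For \eqref{eq:BvH} to have this property one needs $\eta\gg(\sigma^2+\log d)^{1/3}$.

\section{Notation, preliminary results and outline of the proof}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}
Theorem \ref{th:herm} is unchanged if $W$, $Z$, $\eps$ and $\eta$ are divided by $\eta$, and it is homogeneous in $u$ and $v$. In Sections \ref{sec:prelim}--\ref{sec:p3} and in the appendix we therefore assume
\begin{equation}\label{eq:norm}
J\ge I,\qquad\|J^{-1/2}u\|=\|J^{-1/2}v\|=1 .
\end{equation}
We write $f=u^*Gv$, $\psi=Gv$ and $\chi=G^*u$.

Let $(\be_k)$ be the canonical basis. The letter $e$ denotes a pair $\{k,l\}$ with $k<l$. Put $\xi_e=W_{kl}$ and $s_e=s_{kl}$, and let $P_e$ be the orthogonal projection onto the span of $\be_k$ and $\be_l$. Let
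$$
V_e(\zeta)=\zeta\,\be_k\be_l^*+\bar\zeta\,\be_l\be_k^*,\qquad W_e=V_e(\xi_e).
$$
Since $s_e^2\le\E|\xi_e|^4$, condition \eqref{eq:mom} implies $s_e\le\eps^2$. A superscript $e$, as in $G^e,f^e,\psi^e,\chi^e$, means that $\xi_e$ has been replaced by $0$. We number the pairs $1,2,\dots$ and write $\E_e$ for the conditional expectation given $\xi_1,\dots,\xi_e$, with $\E_0=\E$.

\subsection{Classical results}

\subsubsection*{Resolvent bounds}
Let $H$ be a matrix, or an element of a unital $C^*$-algebra, with $-\im H\ge\Gamma$, where $\Gamma$ is positive and invertible. Then $Y=H^{-1}$ exists and
\begin{equation}\label{eq:ward}
Y^*\Gamma Y\le\im Y,\qquad Y\Gamma Y^*\le\im Y,\qquad\|\Gamma^{1/2}Y\Gamma^{1/2}\|\le1,\qquad\im Y\le\Gamma^{-1}.
\end{equation}
These follow from $\im Y=-Y^*(\im H)Y=-Y(\im H)Y^*$. In particular $\|G\|$, $\|\psi\|$, $\|\chi\|$, $|f|$ and $|u^*Mv|$ are at most one, and
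\begin{equation}\label{eq:rows}
\max\Big(\sum_l|G_{kl}|^2,\ \sum_l|G_{lk}|^2\Big)\le\im G_{kk}\le1 .
\end{equation}

\subsubsection*{Schur complements}
Let $H=W-Z$. Let $R_k$ be the inverse of the matrix obtained by deleting row and column $k$ of $H$, completed by a zero row and column. For $l\neq k$,
\begin{equation}\label{eq:schur}
\begin{gathered}
1/G_{kk}=H_{kk}-[HR_kH]_{kk},\qquad G=R_k+G\be_k\be_k^*G/G_{kk},\\
G_{lk}=-G_{kk}[R_kH]_{lk},\qquad G_{kl}=-G_{kk}[HR_k]_{kl}.
\end{gathered}
\end{equation}

\begin{theo}[Burkholder \cite{Bur}]\label{th:burk}
If $(D_e)$ is a complex martingale difference sequence and $p\ge1$, then
$$
\E\Big|\sum_eD_e\Big|^{2p}\le K_p\,\E\Big(\sum_e\E_{e-1}|D_e|^2\Big)^p+K_p\sum_e\E|D_e|^{2p}.
$$
\end{theo}

\begin{theo}[Bonami; see {\cite[Section 9.1]{OD}}]\label{th:bonami}
A polynomial $L$ of degree at most $m$ in independent uniform signs satisfies $\E|L|^4\le9^m(\E|L|^2)^2$.
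\end{theo}

The case of complex coefficients follows from the real case by Minkowski's inequality. For $m=1$, H\"older's inequality then gives $\E|L|^2\le9(\E|L|)^2$.

\subsubsection*{The free model}
Let $(\mathsf s_\nu)$ be a finite free family of standard semicircular elements in a $C^*$-algebra with a tracial state $\varphi$. We apply $\varphi$ entrywise to matrices over this algebra, and we write $\|a\|_2^2=\varphi(a^*a)=\varphi(aa^*)$.

\begin{theo}[\cite{Leh,HT,HRS}]\label{th:free}
Let $A_\nu$ be Hermitian matrices and let $\im Z>0$. Then $Y=\varphi\big((\sum_\nu A_\nu\otimes\mathsf s_\nu-Z)^{-1}\big)$ is the only matrix with $\im Y>0$ and $-Y^{-1}=Z+\sum_\nu A_\nu YA_\nu$.
\end{theo}

Take for the $A_\nu$ the matrices $\sqrt{s_e/2}\,V_e(1)$ and $\sqrt{s_e/2}\,V_e(\ii)$. Then $\sum_\nu A_\nu YA_\nu=S(Y)$. With $\bs=\sum_\nu A_\nu\otimes\mathsf s_\nu$ and $0\le\tau\le1$, the matrix
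\begin{equation}\label{eq:Mtau}
M_\tau(Z)=\varphi\big((\sqrt\tau\,\bs-Z)^{-1}\big)\qquad\text{satisfies}\qquad-M_\tau^{-1}=Z+\tau S(M_\tau).
\end{equation}
Thus $M=M_1(Z)$.

\subsection{Key estimates}
The influence of one entry is measured by
$$
\alpha_e=\max_{|\zeta|=1}|\chi^*V_e(\zeta)\psi|,\qquad
\beta_e=\max_{|\zeta|=1}\max\big(\|P_eGV_e(\zeta)\psi\|,\ \|P_eG^*V_e(\zeta)\chi\|\big).
$$
Let $a_e$ and $b_e$ be the values of $\alpha_e$ and $\beta_e$ when $\xi_e$ is replaced by $0$. They lie in $[0,1]$ and are independent of $\xi_e$. Using the identity $G=G^e-G^e(W_e-W_eGW_e)G^e$ twice, we get
\begin{equation}\label{eq:exp}
\begin{aligned}
f-f^e={}&-\chi^{e*}W_e\psi^e+\chi^{e*}W_eG^eW_e\psi^e\\
&-\chi^{e*}W_eG^e\,(W_e-W_eGW_e)\,G^eW_e\psi^e .
\end{aligned}
\end{equation}
Since $W_e=P_eW_eP_e$, the three terms are bounded respectively by
\begin{equation}\label{eq:three}
|\xi_e|\,a_e,\qquad|\xi_e|^2\,b_e,\qquad(|\xi_e|^3+|\xi_e|^4)\,b_e^2 .
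\end{equation}
No smallness of $\xi_e$ is required here.

\begin{lemma}\label{lem:signs}
Assume \eqref{eq:norm}. Let $\xi_e=r_ec_e$, where the $r_e$ are independent uniform signs and the $c_e$ are deterministic with $|c_e|\le1$. Then $\sum_e|c_e|^2\,\E\beta_e^2\le K$.
\end{lemma}

\begin{lemma}\label{lem:key}
Assume \eqref{eq:norm}, and let the $\xi_e$ be independent and centered with $\E|\xi_e|^4\le s_e/4$. Put $Y_e=a_e^2+s_eb_e^2$. Then, for every $p\geq1$,
$$
\sum_e\E Y_e\le K,\qquad\E\Big(\sum_e\E_{e-1}Y_e\Big)^p\le K_p .
$$
\end{lemma}

Both lemmas are proved in Appendix \ref{app}. Bounding the entries of $G$ by one would lose the factor $\max_k\sum_ls_{kl}$, and the point is that this factor is absent. The lemmas are a random counterpart of a fact used by Ajanki, Erd\H os and Kr\"uger \cite{AEK} for the vector Dyson equation: the matrix $(|M_{kk}|s_{kl}|M_{ll}|)$ has norm at most one.

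\subsection{The three steps of the proof}
Since $|u^*(G-M)v|\le2$, we may assume $\eps\le1/4$. Let $\hat\xi_e$ be independent centered Gaussian variables whose real and imaginary parts have the same covariance as those of $\xi_e$. Put $\hat W=\sum_eV_e(\hat\xi_e)$ and $\hat G=(\hat W-Z)^{-1}$. We write
$$
u^*(G-M)v=u^*(G-\E G)v+u^*(\E G-\E\hat G)v+u^*(\E\hat G-M)v .
$$
Theorem \ref{th:herm} follows at once from the next three propositions. In each of them we assume \eqref{eq:mom}, \eqref{eq:norm} and $\eps\le1/4$.

\begin{prop}\label{prop:1}
$\E|u^*(G-\E G)v|^{2p}\le K_p\,\eps^{2p}$.
\end{prop}

\begin{prop}\label{prop:2}
$|u^*(\E G-\E\hat G)v|\le K\eps$.
\end{prop}

\begin{prop}\label{prop:3}
$|u^*(\E\hat G-M)v|\le2\eps+4\eps^2+2\eps^4$.
\end{prop}

\section{Proof of Proposition \ref{prop:1}}\label{sec:p1}

As in \cite{HLNV} we use a martingale, but we reveal one entry at a time instead of one column.

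\subsection{The effect of one entry}
If $|\xi_e|^2b_e\le1$, then $|\xi_e|b_e\le1$, and the last quantity in \eqref{eq:three} is at most $2|\xi_e|^2b_e$. Otherwise we use $|f-f^e|\le2$. In both cases,
$$
|f-f^e|\le|\xi_e|\,a_e+3\min(1,|\xi_e|^2b_e).
$$
Fix $b\in(0,1]$. The first condition in \eqref{eq:mom} gives $\E\min(1,|\xi_e|^2b)^2\le\eps^2s_eb^2$, and we know that $\E|\xi_e|^2\le\eps^2$. If $p>1$, the second condition gives
\begin{align*}
\E|\xi_e|^{2p}&\le\eps^{2p}+2p\,\eps^{2p}s_e\int_\eps^\infty t^{-3}\,dt\le(1+p)\,\eps^{2p},\\
\E\min(1,|\xi_e|^2b)^{2p}&=4p\,b^{2p}\int_0^{b^{-1/2}}t^{4p-1}\,\PP(|\xi_e|>t)\,dt\le\frac{2p}{p-1}\,\eps^{2p}s_e\,b^{p+1}.
\end{align*}
Since $a_e,b_e\le1$, we conclude that
\begin{equation}\label{eq:one}
\E\big[\,|f-f^e|^{2q}\ \big|\ \xi_{e'},\,e'\ne e\,\big]\le K_p\,\eps^{2q}\,Y_e\qquad\text{for }q\in\{1,p\}.
\end{equation}

\subsection{End of the proof}
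We have $f-\E f=\sum_eD_e$ with $D_e=(\E_e-\E_{e-1})f=(\E_e-\E_{e-1})(f-f^e)$. By Jensen's inequality and \eqref{eq:one},
$$
\E_{e-1}|D_e|^2\le K_p\,\eps^2\,\E_{e-1}Y_e,\qquad\E|D_e|^{2p}\le K_p\,\eps^{2p}\,\E Y_e .
$$
Theorem \ref{th:burk} and Lemma \ref{lem:key} give the result.\qed

\section{Proof of Proposition \ref{prop:2}}\label{sec:p2}

We use Lindeberg's method \cite{Cha}, with the interpolation of Knowles and Yin \cite{KY}. For $\theta\in[0,1]$, let $\E^\theta$ denote the expectation when the entries are independent and the law of entry $e$ is the mixture, with weights $\theta$ and $1-\theta$, of the laws of $\xi_e$ and $\hat\xi_e$. This mixture is centered with variance $s_e$. Since $\E|\hat\xi_e|^4\le3s_e^2\le3\eps^2s_e\le s_e/4$, Lemma \ref{lem:key} applies under $\E^\theta$.

The function $\theta\mapsto\E^\theta f$ is a polynomial. Its derivative is
$$
\sum_e\big(\E^\theta f|_{e\leftarrow\xi_e}-\E^\theta f|_{e\leftarrow\hat\xi_e}\big),
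$$
where the arrow means that entry $e$ is replaced by an independent variable with the indicated law. Expand both terms by \eqref{eq:exp}. The term $f^e$ and the terms of degree one and two have the same expectation in the two cases. Moreover, by the Cauchy--Schwarz inequality, $\E(|\xi|^3+|\xi|^4)\le3\eps s_e$ for both $\xi=\xi_e$ and $\xi=\hat\xi_e$. By \eqref{eq:three} and Lemma \ref{lem:key},
$$
\Big|\frac d{d\theta}\E^\theta f\Big|\le6\eps\sum_es_e\,\E^\theta b_e^2\le K\eps .
$$
Integration over $[0,1]$ ends the proof.\qed

\section{Proof of Proposition \ref{prop:3}}\label{sec:p3}

We interpolate between the Gaussian matrix and the free model. Interpolations of this kind are due to Collins, Guionnet and Parraud \cite{CGP} and to \cite{BBvH}. Here the error is estimated with weights supplied by the Dyson equation, which removes the dependence on the row sums of $(s_{kl})$.

\subsection{The interpolation}
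Fix $\tau\in(0,1]$ and any $Z$ with $\im Z=J$. In this section $M$ stands for $M_\tau(Z)$, and $\cG=(\sqrt\tau\,\bs-Z)^{-1}$. The derivative of $M_\tau$ at $Z$ in the direction $Y$ is $\cD(Y)=\varphi(\cG Y\cG)$. By \eqref{eq:norm} and \eqref{eq:ward},
\begin{equation}\label{eq:D}
|u^*\cD(Y)v|\le\|Y\| .
\end{equation}
Differentiating \eqref{eq:Mtau} gives $M^{-1}\cD(Y)M^{-1}-\tau S(\cD(Y))=Y$. As the dimension is finite, $\cD$ is the inverse of the linear map $Y\mapsto M^{-1}YM^{-1}-\tau S(Y)$. Differentiating \eqref{eq:Mtau} in $\tau$ therefore gives
\begin{equation}\label{eq:dtau}
\partial_\tau M=\cD(S(M)).
\end{equation}
Put $Y^\sharp=Y+\tau S(\cD(Y))$, so that $\cD(Y)=MY^\sharp M$. The second derivative $M''$ in the direction $Y$ satisfies $M''=2MY^\sharp MY^\sharp M+\tau MS(M'')M$. Hence $M''=2\cD(Y^\sharp MY^\sharp)$.

With $Z$ still fixed, define the random diagonal matrix $\Xi=\tau S(\cD(\hat W))$ and the deterministic matrix
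$$
\cE=\E\big[(\hat W+\Xi)M(\hat W+\Xi)\big]-S(M).
$$
Now let $F(\tau)=\E M_\tau(Z-\sqrt{1-\tau}\,\hat W)$. This function is continuous on $[0,1]$, with $F(0)=\E\hat G$ and $F(1)=M_1(Z)$. The derivatives of $M_\tau$ are bounded uniformly in the Hermitian part of $Z$. For $0<\tau<1$, Gaussian integration by parts and the formulas above thus give
$$
F'(\tau)=-\E\big[\cD(\cE)\big],
$$
where $\cD$ and $\cE$ are evaluated at $Z-\sqrt{1-\tau}\,\hat W$. By \eqref{eq:D}, the proposition will follow once we show that, for every $Z$ with $\im Z=J$,
\begin{equation}\label{eq:E}
\|\cE\|\le\eps\tau^{-1/2}+4\eps^2+2\eps^4 .
\end{equation}

\subsection{Weighted bounds}
Put $\rho_k=\im M_{kk}>0$, $\gamma_k=1+\tau\sum_ls_{kl}\rho_l$ and $\Gamma=\diag(\gamma_k)$. Since $s_{kl}\le\eps^2$,
\begin{equation}\label{eq:w1}
\sum_ls_{kl}^2\,\rho_l\le\eps^2\gamma_k/\tau .
\end{equation}
By \eqref{eq:Mtau} we have $-\im M^{-1}\ge\Gamma$. So \eqref{eq:ward} gives $\im M\le\Gamma^{-1}$ and
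\begin{equation}\label{eq:w2}
\|\Gamma^{1/2}M\Gamma^{1/2}\|\le1,\qquad\sum_k\gamma_k|M_{kl}|^2\le\rho_l,\qquad\sum_k\gamma_k|M_{lk}|^2\le\rho_l .
\end{equation}
Both $\cG^*\cG$ and $\cG\cG^*$ are at most $\im\cG$. Hence, for $x\in\C^d$,
\begin{equation}\label{eq:w3}
\max\Big(\sum_j\|(\cG x)_j\|_2^2,\ \sum_j\|(x^*\cG)_j\|_2^2\Big)\le x^*(\im M)x\le\sum_k\frac{|x_k|^2}{\gamma_k}.
\end{equation}
In particular $\sum_l\|\cG_{lj}\|_2^2\le\rho_j$ and $\sum_l\|\cG_{jl}\|_2^2\le\rho_j$.

Below, $x$ and $y$ are unit vectors and $t_{kl}=\E\hat W_{kl}^2$, so that $|t_{kl}|\le s_{kl}$.

\subsection{The term without $\Xi$}
The matrix $\E[\hat WM\hat W]-S(M)$ has entries $t_{kl}M_{lk}$. By \eqref{eq:w1} and \eqref{eq:w2},
$$
\Big|\sum_{k,l}\bar y_k\,t_{kl}M_{lk}\,x_l\Big|^2\le\Big(\sum_{k,l}\frac{|y_k|^2s_{kl}^2\rho_l}{\gamma_k}\Big)\Big(\sum_{k,l}\frac{|x_l|^2\gamma_k|M_{lk}|^2}{\rho_l}\Big)\le\frac{\eps^2}\tau .
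$$

\subsection{The terms linear in $\Xi$}
We have $\Xi_{ii}=\tau\sum_{j,a,b}s_{ij}\,\varphi(\cG_{ja}\cG_{bj})\hat W_{ab}$. Therefore
$$
\E[\Xi_{ii}\hat W_{lk}]=\tau\sum_js_{ij}\big(s_{kl}\,\varphi(\cG_{jk}\cG_{lj})+t_{lk}\,\varphi(\cG_{jl}\cG_{kj})\big).
$$
Multiply by $\bar y_iM_{il}x_k$ and sum over $i,l,k$. This gives
\begin{equation}\label{eq:cross}
y^*\E[\Xi M\hat W]x=\sum_{j,l}C_{jl}\,\varphi(U_{jl}\,\cG_{lj})+\sum_{j,l}C_{jl}\,\varphi(\cG_{jl}\,U'_{jl}),
\end{equation}
where
$$
C_{jl}=\tau\sum_i\bar y_is_{ij}M_{il},\qquad U_{jl}=\sum_k\cG_{jk}\,s_{kl}x_k,\qquad U'_{jl}=\sum_kt_{lk}x_k\,\cG_{kj}.
$$
Apply \eqref{eq:w3} for each $l$, and then \eqref{eq:w1}:
$$
\sum_{j,l}\rho_l\|U_{jl}\|_2^2\le\sum_{k,l}\frac{\rho_l\,s_{kl}^2|x_k|^2}{\gamma_k}\le\frac{\eps^2}\tau .
$$
The same bound holds for $U'$. Next, \eqref{eq:w2} gives $|C_{jl}|^2\le\tau^2\rho_l\sum_i|y_i|^2s_{ij}^2/\gamma_i$. Hence
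$$
\sum_{j,l}\frac{|C_{jl}|^2\|\cG_{lj}\|_2^2}{\rho_l}\le\tau^2\sum_{i,j}\frac{|y_i|^2s_{ij}^2\,\rho_j}{\gamma_i}\le\tau\eps^2 ,
$$
and likewise with $\cG_{jl}$ in place of $\cG_{lj}$. By the Cauchy--Schwarz inequality, each sum in \eqref{eq:cross} has modulus at most $\eps^2$. Thus $\|\E[\Xi M\hat W]\|\le2\eps^2$.

The adjoint of $\E[\hat WM\Xi]$ is the same expression with $\cG^*,M^*$ in place of $\cG,M$. The left-hand sides of \eqref{eq:w2} and \eqref{eq:w3} are only permuted by this change. So $\|\E[\hat WM\Xi]\|\le2\eps^2$ as well.

\subsection{The term quadratic in $\Xi$}
Let $S_i=\diag(s_{ij})_j$. Since $\varphi$ is tracial, $\Xi_{ii}=\tau\tr(\hat W\cD(S_i))$. For a deterministic matrix $Y$ we have $\E|\tr\hat WY|^2\le2\eps^2\sum_{a,b}|Y_{ab}|^2$. Since $\|\cG\|\le1$,
$$
\sum_{a,b}|[\cD(S_i)]_{ab}|^2\le\sum_{a,b}\|[\cG S_i\cG]_{ab}\|_2^2\le\sum_{j,b}s_{ij}^2\|\cG_{jb}\|_2^2\le\sum_js_{ij}^2\rho_j .
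$$
With \eqref{eq:w1}, this gives $\E|\Xi_{ii}|^2\le2\eps^4\gamma_i$. By the first bound in \eqref{eq:w2},
$$
|y^*\E[\Xi M\Xi]x|\le\E\big[\|\Gamma^{-1/2}\Xi^*y\|\,\|\Gamma^{-1/2}\Xi x\|\big]\le2\eps^4 .
$$
Adding the three contributions proves \eqref{eq:E}.\qed

\section{Proofs of Theorems \ref{th:main} and \ref{th:two}}\label{sec:lin}

\subsection{Linearization}
Write $z=w^2$ with $\eta=\im w>0$. Then
\begin{equation}\label{eq:dz}
|w|\eta\le\dz\le\big|z-|z|\big|=2|w|\eta .
\end{equation}
For the first inequality, note that $|t^2-z|=|t-w||t+w|$ for real $t$. Both factors are at least $\eta$, and the larger one is at least $|w|$.

We may assume $B,\tilde B\ne0$, since otherwise $Q=T$. Let $d=N+n$ and $h=\|B\|\|\tilde B\|/\sqrt n$, and put
$$
W=h\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad
\bA=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad
\bB=\begin{pmatrix}B/\|B\|&0\\0&\tilde B/\|\tilde B\|\end{pmatrix}.
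$$
The matrix $\bA+\bB W\bB^*$ has zero diagonal blocks and upper right block $\Sigma$. So the upper left block of $\mathbf G=(\bA+\bB W\bB^*-w)^{-1}$ is $wQ(z)$.

Let $\Sigma_{\rm f}$ be the upper right block of $\bA+\bB\bs\bB^*$, and set
\begin{equation}\label{eq:Tfree}
T(z)=\varphi\big((\Sigma_{\rm f}\Sigma_{\rm f}^*-z)^{-1}\big),\qquad\tilde T(z)=\varphi\big((\Sigma_{\rm f}^*\Sigma_{\rm f}-z)^{-1}\big).
\end{equation}
These functions are holomorphic and bounded by $1/\dz$. The diagonal blocks of $\bM=\varphi((\bA+\bB\bs\bB^*-w)^{-1})$ are $wT$ and $w\tilde T$. By Theorem \ref{th:free},
$$
\bM^{-1}=\bA-w-\bB S(\bB^*\bM\bB)\bB^*=\begin{pmatrix}-w(I+\Delta)&A\\A^*&-w(I+\tilde\Delta)\end{pmatrix}.
$$
The diagonal blocks on the right have negative definite imaginary parts, so they are invertible, and block inversion gives \eqref{eq:T}.

For uniqueness, take two solutions and $z=-t$ with $t$ large. The matrices $\Delta,\tilde\Delta$ are then $O(1/t)$. By the resolvent identity, $\|T_1-T_2\|+\|\tilde T_1-\tilde T_2\|$ is at most $O(1/t)$ times itself, so it vanishes. The two solutions coincide by analytic continuation.

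\subsection{Proof of Theorem \ref{th:main}}
The matrix $W$ satisfies \eqref{eq:mom} with $\eps=h\kappa$. Suppose first that $\bB$ is invertible, and put $Z=\bB^{-1}(w-\bA)(\bB^*)^{-1}$. Then
$$
J=\eta(\bB^*\bB)^{-1}\ge\eta I,\qquad\mathbf G-\bM=(\bB^*)^{-1}(G-M)\bB^{-1}.
$$
Also $\|J^{-1/2}\bB^{-1}x\|^2=\|x\|^2/\eta$ for every $x$. For unit vectors $x,y\in\C^d$, Theorem \ref{th:herm} thus gives
$$
\E|y^*(\mathbf G-\bM)x|^{2p}\le K_p\,(h\kappa/\eta^2)^{2p}.
$$
Both $\mathbf G$ and $\bM$ are bounded continuous functions of $\bB$, and invertible matrices are dense in the unit ball. So this inequality also holds for singular $\bB$. Restrict it to the upper left block and divide by $|w|^{2p}$. Since $1/(|w|\eta^2)\le4|z|^{1/2}/\dz^2$ by \eqref{eq:dz}, we obtain \eqref{eq:main}.\qed

\subsection{Proof of Theorem \ref{th:two}}
By the preceding argument and the scaling of Section \ref{sec:notation}, it is enough to prove
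\begin{equation}\label{eq:goal}
\E|u^*(G-M)v|^2\le Kh^2\mu
\end{equation}
under \eqref{eq:norm}, for every $h>0$. Put $q=\PP(|\sx|^2\le d)\ge1/2$ and $\ell=\E|\sx|^2\one_{|\sx|^2>d}$, so that $d\ell\le\mu$.

Let $\sx'=\sx$ if $|\sx|^2\le d$. Otherwise let $\sx'$ be an independent sample from the law of $\sx$ given $|\sx|^2\le d$. Then $\sx'$ is independent of $\sx\one_{|\sx|^2>d}$. It follows that
$$
\sx^\circ:=\E[\sx\,|\,\sx']=q(\sx'-\E\sx'),\qquad\E\big[|\sx-\sx^\circ|^2\,\big|\,\sx'\big]\le\E\big[|\sx-\sx'|^2\,\big|\,\sx'\big]\le4\ell .
$$
In particular $\tau=\E|\sx^\circ|^2$ lies in $[1-4\ell,1]$. We have both $\E|\sx^\circ|^4\le16\mu$ and $\E|\sx^\circ|^4\le4d\tau$. Using the first bound if $\ell\le1/8$ and the second otherwise, we get $\E|\sx^\circ|^4\le32\mu\tau$.

Apply this construction independently to every entry, and call $W^\circ$, $G^\circ$ the resulting matrices. Theorem \ref{th:herm} with $p=1$ and $\eps^2=32h^2\mu$ gives
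$$
\E|u^*(G^\circ-M_\tau(Z))v|^2\le Kh^2\mu .
$$
Given the primed variables, the entries in a row of $W-W^\circ$ are independent and centered, with variances at most $4\ell h^2$. By the resolvent identity,
$$
\E|u^*(G-G^\circ)v|^2\le\E\|(W-W^\circ)G^\circ v\|^2\le4d\ell h^2\le4h^2\mu .
$$
Finally $\|S(Y)\|\le dh^2\|Y\|$. So \eqref{eq:D} and \eqref{eq:dtau} give $|u^*(M_1(Z)-M_\tau(Z))v|\le(1-\tau)dh^2\le4h^2\mu$. This difference is also at most $2$, so its square is at most $8h^2\mu$. The three bounds prove \eqref{eq:goal}.\qed

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

We keep the notation $z=w^2$, $\eta=\im w$, and we use $\E|Q_{11}-T_{11}|^2\ge\var Q_{11}$. In this section $\sx_1,\sx_2$ are independent copies of $\sx$.

\subsection{Proof of (i)}
Choose $\zeta\in\{1,\ii\}$ such that $\re(\bar\zeta\sx)$ is not constant. Choose $L\ge1$ such that the event
$$
\Omega=\{|\sx_1|\le L,\ |\sx_2|\le L,\ |\re\bar\zeta(\sx_1-\sx_2)|\ge1/L\}
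$$
has positive probability. Let $h=\min(n^{-1/2},\eta/L^3)$. Let $A,B,\tilde B$ vanish except for $A_{11}=|w|\zeta$, $B_{11}=h\sqrt n$ and $\tilde B_{11}=1$. Then $Q_{11}=1/(g(X_{11})-z)$, where
$$
g(x)=|z|+2|w|h\re(\bar\zeta x)+h^2|x|^2 .
$$
On $\Omega$ we have $|g(\sx_1)-g(\sx_2)|\ge2|w|h/L-h^2L^2\ge|w|h/L$. By \eqref{eq:dz}, we also have $|g(\sx_i)-z|\le5|w|\eta\le5\dz$ there. Hence
$$
\var Q_{11}\ge\frac{\PP(\Omega)}2\Big(\frac{|w|h}{25L\dz^2}\Big)^2 .
$$
Since $|w|h\ge\min(\sqrt{|z|/n},\,\dz/(2L^3))$, this proves (i).

\subsection{Proof of (ii)}
Let $K_0\ge2$, $\omega=2+\ii\theta$ and $M=(\bA-\omega)^{-1}$. Then
$$
M_{11}=M_{n+1,n+1}=\frac\omega{4-\omega^2},\qquad M_{n+1,1}=\frac2{4-\omega^2},
$$
and the other diagonal entries equal $-1/\omega$. So $S(M)=mI$ with $m=-(1-1/n)/\omega+M_{11}/n$. Since $|M_{11}|\le1/\theta$ and $n\theta^2\ge4$, we have $0<\im m\le\theta/2$ and $|m|\le3/4$.

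Put $w=\omega-m$. Then $M$ solves \eqref{eq:MDE} for $Z=w-\bA$. Moreover $1\le|w|\le3$ and $\theta/2\le\eta\le\theta$, so $z=w^2$ lies in the stated region by \eqref{eq:dz}.

Gaussian integration by parts gives
$$
(\var G_{11})^{1/2}\ge|\E\,\overline{X_{11}}\,G_{11}|=n^{-1/2}\,|\E\,G_{11}G_{n+1,1}| .
$$
By Theorem \ref{th:herm}, the last expectation differs from $M_{11}M_{n+1,1}$ by at most $Kn^{-1/2}\theta^{-3}$. On the other hand $|4-\omega^2|\le5\theta$, so $|M_{11}M_{n+1,1}|\ge4/(25\theta^2)$. If $K_0$ is large enough, it follows that $\var G_{11}\ge1/(100n\theta^4)$. As $Q_{11}=G_{11}/w$, this proves (ii).

\subsection{Proof of (iii)}
Here $T_{11}=(\sqrt5-1)/2>3/5$. Let $x^*$ be the first row of $\Sigma$, let $\Sigma_1$ consist of the other rows, and put $R=(I+\Sigma_1^*\Sigma_1)^{-1}$. Then $0<R\le I$ and $Q_{11}=1/(1+x^*Rx)$.

Let $\Omega_j'$ be the event that $\sum_{i\ne j}|x_i|^2\le4$ and that column $j$ of $\Sigma_1$ has squared norm at most $3$. By Markov's inequality, $\PP(\Omega_j')\ge\frac34\cdot\frac23=\frac12$. On $\Omega'_j$ we have $R_{jj}\ge1/[R^{-1}]_{jj}\ge1/4$. The events $\Omega_j=\Omega_j'\cap\{|x_j|>8\}$ are disjoint, and each has probability at least $\frac12\PP(|\sx|>8\sqrt n)$. On $\Omega_j$ we have $\|R^{1/2}x\|\ge4-2$, so $Q_{11}\le1/5$. This proves \eqref{eq:tail}.

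Condition \eqref{eq:iff} is sufficient by Theorem \ref{th:main}. For $p>1$ it is necessary by \eqref{eq:tail}. It remains to show that $\var Q_{11}=O(1/n)$ implies $\E|\sx|^4<\infty$.

Let $g_n(y)$ be the expectation of $Q_{11}$ when $X_{11}$ is frozen at $y\in\C$. By symmetry, $\E[Q_{11}|X_{1j}]=g_n(X_{1j})$ for every $j$. After centering, these are projections of $Q_{11}$ onto orthogonal subspaces. So $n\var g_n(\sx)\le\var Q_{11}$, and $\var(ng_n(\sx))$ is bounded.

Let $x^0$ be $x$ with its first coordinate set to zero, and put $r=1+x^{0*}Rx^0$. When $X_{11}=y$, we have $1/Q_{11}=r+\delta$ with
$$
\delta=2n^{-1/2}\re\big(y\,(Rx^0)_1\big)+n^{-1}|y|^2R_{11},\qquad\E|(Rx^0)_1|^2\le1/n .
$$
Both $r$ and $r+\delta$ are at least one, so $|Q_{11}-1/r+\delta/r^2|\le\delta^2$. For fixed $y$, $\E\delta^2=O(n^{-2})$. Hence
$$
n(g_n(0)-g_n(y))=\lambda_n|y|^2+2\re(y\lambda_n')+O(1/n),
$$
where $\lambda_n=\E[R_{11}/r^2]\le1$ and $\lambda_n'=\sqrt n\,\E[(Rx^0)_1/r^2]$. We have $|\lambda_n'|\le1$, and restriction to $\Omega_1'$ shows that $\lambda_n\ge1/200$.

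Along a subsequence, the right-hand side converges for every $y$ to $g(y)=\lambda|y|^2+2\re(y\lambda')$ with $\lambda>0$. By Fatou's lemma, $\E|g(\sx_1)-g(\sx_2)|^2<\infty$. So $g(\sx)$ is square integrable, and $\E|\sx|^4<\infty$.\qed

\appendix
\section{Proofs of the key estimates of Section \ref{sec:prelim}}\label{app}

\subsection*{Proof of Lemma \ref{lem:signs}}
Replacing $(W,Z,v)$ by $(-W,-Z^*,u)$ preserves $J$ and turns $(G,\psi)$ into $(-G^*,-\chi)$. It is therefore enough to treat the part of $\beta_e$ which involves $\psi$. For $e=\{k,l\}$ write $W_{kl}=r_{kl}c_{kl}$, with $r_{lk}=r_{kl}$ and $c_{lk}=\overline{c_{kl}}$. For $|\zeta|=1$,
$$
\|P_eGV_e(\zeta)\psi\|^2\le2|\psi_l|^2\big(|G_{kk}|^2+|G_{lk}|^2\big)+2|\psi_k|^2\big(|G_{ll}|^2+|G_{kl}|^2\big).
$$
By \eqref{eq:schur}, $G_{kk}\psi_l=G_{kk}(R_kv)_l+G_{lk}\psi_k$. Using $|c_e|\le1$ and \eqref{eq:rows}, we obtain
$$
\sum_e|c_e|^2\max_{|\zeta|=1}\|P_eGV_e(\zeta)\psi\|^2\le6\|\psi\|^2+4\sum_k|G_{kk}|^2\sum_{l\ne k}|c_{kl}(R_kv)_l|^2 .
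$$
Fix $k$, and let $\E'$ be the expectation over the signs $(r_{kl})_{l\ne k}$. The matrix $R_k$ does not depend on these signs. Since $\|\psi\|\le1$, it suffices to prove
\begin{equation}\label{eq:row}
\E'|G_{kk}|^2\,\sum_{l\ne k}|c_{kl}(R_kv)_l|^2\le K\,\E'|\psi_k|^2 .
\end{equation}
By \eqref{eq:schur}, $G_{kk}=-1/\omega$ and $\psi_k=-L/\omega$, where
$$
\omega=-H_{kk}+[HR_kH]_{kk},\qquad L=v_k-\sum_{l\ne k}H_{kl}(R_kv)_l .
$$
These are polynomials in the signs, of degree at most two and one. By \eqref{eq:rows}, $\im\omega=\im G_{kk}/|G_{kk}|^2\ge1$. In particular $m=|\E'\omega|\ge1$.

We first bound the variance of $\omega$. Regard $\omega$ as a quadratic polynomial in real variables $r_l=r_{kl}$:
$$
\omega=\omega_0+\sum_l\omega_lr_l+\sum_{j\le l}\omega_{jl}r_jr_l .
$$
Its variance under $\E'$ is $\sum_l|\omega_l|^2+\sum_{j<l}|\omega_{jl}|^2$, which is at most $\E'\sum_l|\partial\omega/\partial r_l|^2$. By \eqref{eq:schur},
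$$
\frac{\partial\omega}{\partial r_l}=-\frac{c_{kl}G_{lk}+\overline{c_{kl}}\,G_{kl}}{G_{kk}} .
$$
So \eqref{eq:rows} gives $\sum_l|\partial\omega/\partial r_l|^2\le4\im\omega$, and the variance is at most $4m$.

It follows that $\E'|\omega|^2\le5m^2$. By Theorem \ref{th:bonami}, it also follows that $\E'|\omega-\E'\omega|^4\le Km^2$. The event $|\omega|<m/2$ therefore has conditional probability at most $K/m^2$. As $|\omega|\ge1$ always,
\begin{equation}\label{eq:a1}
\E'|G_{kk}|^2=\E'|\omega|^{-2}\le K/m^2 .
\end{equation}
On the other hand, the sum in \eqref{eq:row} is the variance of $L$. By the remark after Theorem \ref{th:bonami} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:a2}
\sum_{l\ne k}|c_{kl}(R_kv)_l|^2\le\E'|L|^2\le9\big(\E'|\omega\psi_k|\big)^2\le45\,m^2\,\E'|\psi_k|^2 .
\end{equation}
The product of \eqref{eq:a1} and \eqref{eq:a2} is \eqref{eq:row}.\qed

\subsection*{Proof of Lemma \ref{lem:key}}

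\subsubsection*{Removing a small entry}
Suppose $|\xi_e|\le1$. From $G^e-G=G^eW_eG=GW_eG^e$ we get, for every vector $x$,
$$
\|P_eG^ex\|\le2\|P_eGx\|,\qquad\|P_eGx\|\le2\|P_eG^ex\| .
$$
Since $\psi^e-\psi=G^eW_e\psi=GW_e\psi^e$, this implies
$$
\|P_e(\psi^e-\psi)\|\le2|\xi_e|\min(\beta_e,b_e).
$$
For $|\zeta|=1$ we deduce $\|P_eG^eV_e(\zeta)\psi^e\|\le\|P_eG^eV_e(\zeta)\psi\|+\|P_e(\psi^e-\psi)\|\le4\beta_e$. The same bounds hold for $G^*$ and $\chi$. Therefore
\begin{equation}\label{eq:compare}
b_e\le4\beta_e\quad\text{and}\quad a_e\le\alpha_e+4|\xi_e|b_e\qquad\text{whenever }|\xi_e|\le1 .
\end{equation}

\subsubsection*{Reduction to signs}
Take copies $\xi_e',\xi_e''$ of $\xi_e$ and uniform signs $r_e$, all independent. Put
$$
c_e=\tfrac12(\xi_e'-\xi_e'')\,\one_{|\xi_e'|\le1,\ |\xi_e''|\le1}.
$$
The variable $\xi_e'-c_e+r_ec_e$ equals $\xi_e''$ if both copies lie in the unit disc and $r_e=-1$. It equals $\xi_e'$ otherwise. By exchangeability it has the law of $\xi_e$, so we may take it as $\xi_e$. Then $|c_e|\le1$, and $c_e\ne0$ implies $|\xi_e|\le1$.

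The assumption $\E|\xi_e|^4\le s_e/4$ gives $s_e\le1/4$ and $\PP(|\xi_e|>1)\le1/16$. It also gives $\E|\xi_e|^2\one_{|\xi_e|>1}\le s_e/4$ and, as $\xi_e$ is centered, $|\E\xi_e\one_{|\xi_e|\le1}|\le s_e/4$. Hence
$$
\E|c_e|^2=\tfrac12\Big(\PP(|\xi_e|\le1)\,\E|\xi_e|^2\one_{|\xi_e|\le1}-\big|\E\xi_e\one_{|\xi_e|\le1}\big|^2\Big)\ge\frac{s_e}4 .
$$
Since $b_e$ is independent of $c_e$, \eqref{eq:compare} yields
$$
\sum_es_e\,\E b_e^2\le4\sum_e\E|c_e|^2b_e^2\le64\sum_e\E|c_e|^2\beta_e^2\le K .
$$
The last step is Lemma \ref{lem:signs}, applied conditionally on all the $\xi_e',\xi_e''$, with $Z$ replaced by $Z-\sum_eV_e(\xi_e'-c_e)$. This replacement does not change $J$.

Next, $a_e$ and $b_e$ are independent of $\xi_e$, so \eqref{eq:compare} gives $\frac{15}{16}\E a_e^2\le2\E\alpha_e^2+32s_e\E b_e^2$. Moreover $\sum_e\alpha_e^2\le2\|\chi\|^2\|\psi\|^2\le2$. This proves $\sum_e\E Y_e\le K$.

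\subsubsection*{Higher moments}
The bound just proved holds for every $Z$ with $\im Z=J$ and every variance profile. Given $\xi_1,\dots,\xi_{e-1}$, we may absorb these entries into $Z$ and set their variances to zero. This gives
\begin{equation}\label{eq:cond}
\E_{e-1}\sum_{e'\ge e}Y_{e'}\le K\qquad\text{for every }e .
\end{equation}
We conclude with the classical ordering argument, also used in \cite[Appendix A]{HLNV}. For an integer $m\ge1$,
$$
\E\Big(\sum_e\E_{e-1}Y_e\Big)^m\le m!\sum_{e_1\le\dots\le e_m}\E\prod_{i=1}^m\E_{e_i-1}Y_{e_i}\le m!\,K^m .
$$
Indeed, the first $m-1$ factors depend only on the entries which precede $e_{m-1}$. So the sum over $e_m$ contributes at most $K$ by \eqref{eq:cond}, and one iterates. Taking $m=\lceil p\rceil$ and using Jensen's inequality ends the proof.\qed

\end{document}
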